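\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\UT}{UT}

\begin{document}

\title{The complexity of recognizing solvable and amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate two recognition problems for finitely presented groups in the arithmetical hierarchy. Both have been known to be undecidable since the work of Adian and Rabin in the 1950s. First, we show that the set of finite presentations of solvable groups is $\Sigma^0_3$-complete, which solves a problem posed by Chiodo. The same holds for virtually solvable groups and for groups satisfying a law. Second, we show that the set of finite presentations of amenable groups is $\Pi^0_2$-complete.
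\end{abstract}

\section{Introduction}

A finite presentation determines a group, but an algorithm can learn very little from it. The \emph{recognition problem} for a property of groups is the set of finite presentations of groups with that property. Adian \cite{Adian} and Rabin \cite{Rabin} proved that this set is incomputable for every Markov property. Examples are being trivial, finite, nilpotent, torsion-free, solvable, or amenable.

The arithmetical hierarchy tells these problems apart. (Throughout, hardness and completeness refer to many-one reducibility.) The Adian--Rabin construction shows that each of them is $\Sigma^0_1$-hard. This is the exact complexity for triviality, finiteness, and nilpotence, which can be certified by deriving finitely many relations. Higher in the hierarchy, Boone and Rogers \cite{BR} showed that having a decidable word problem is $\Sigma^0_3$-complete, and Lempp \cite{Lempp} showed that being torsion-free is $\Pi^0_2$-complete.

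Lower bounds are much easier to obtain for recursive presentations, where every Markov property is $\Pi^0_2$-hard by a theorem of Bilanovic, Chubb, and Roven \cite{BCR}. The usual route from recursive to finite presentations is Higman's embedding theorem. Its standard proofs preserve torsion-freeness, but they introduce non-abelian free subgroups, and so they destroy both of the properties studied here.

\subsection{Solvability}

A group is solvable if there is a $d$ such that every value of the $d$th derived word follows from the relators. This is a $\Sigma^0_3$ description. Chiodo \cite[Problem 2]{Chiodo} asked for the exact position of solvability in the hierarchy. The only lower bound that we know of in the literature is the one given by Adian and Rabin. We show that the obvious description cannot be simplified.

\begin{theorem}\label{thm:A}
The set of finite presentations of solvable groups is $\Sigma^0_3$-complete.
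\end{theorem}

The proof separates solvable groups from groups which are very far from solvable. Let $(W_e)_{e\in\omega}$ be the standard enumeration of the c.e.\ sets. A group \emph{satisfies a law} if some non-trivial element of a free group evaluates to the identity on all tuples from the group.

\begin{theorem}\label{thm:B}
There is an algorithm which, given $e$, outputs a finite presentation of a group $G_e$ such that:
\begin{enumerate}
\item if $W_e$ is cofinite, then $G_e$ is solvable;
\item if $W_e$ is not cofinite, then $G_e$ satisfies no law.
\end{enumerate}
\end{theorem}

Thus every property lying between being solvable and satisfying a law is $\Sigma^0_3$-hard. It also follows that the derived length of a finitely presented solvable group cannot be bounded in terms of the length of its presentation by any function computable from $0''$.

\subsection{Amenability}

Omitting two relations from the ring underlying our construction gives a second result.

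\begin{theorem}\label{thm:C}
The set of finite presentations of amenable groups is $\Pi^0_2$-complete. So is the set of finite presentations of groups with no non-abelian free subgroup.
\end{theorem}

The closest earlier constructions are the finitely presented solvable groups with undecidable word problem of Kharlampovich \cite{Kh} and of Baumslag, Gildenhuys, and Strebel \cite{BGS}; see also \cite{KMS}. Like Kharlampovich, we simulate a counter machine inside an abelian subgroup. In those constructions, however, the derived length is fixed in advance, whereas we need it to depend on the behavior of the machine. We achieve this by joining triangular groups like that of Abels \cite{Abels} in a cycle. The result resembles a Kac--Moody--Steinberg group of affine type \cite{EJ}, and the machine controls how many times a commutator can travel around the cycle before it vanishes.

\section{From graded rings to finitely presented groups}

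In this section we attach a finitely presented group to each graded ring of a certain kind, in such a way that the group is solvable when the ring vanishes in high degrees. Let $\F$ be the field with five elements. For $d\geq 1$, let
\[
C=\F[x_1^{\pm1},y_1^{\pm1},\ldots,x_d^{\pm1},y_d^{\pm1}]/(y_i-1-x_i : 1\le i\le d).
\]
Unmarked tensor products are over $\F$. We write $[g,h]=ghg^{-1}h^{-1}$, and $\equiv$ always denotes congruence modulo $6$.

\begin{defn}
A \emph{system} consists of the following data, indexed by $r\in\Z$ and periodic with period $3$:
\begin{itemize}
\item the rings $C_0=\F$ and $C_1=C_2=C$;
\item $(C_r,C_{r+1})$-bimodules $M_r$, each of which is a free $C$-module of finite rank on each side on which $C$ acts;
\item finitely generated sub-bimodules $J_r\subseteq M_r\otimes_{C_{r+1}}M_{r+1}$.
\end{itemize}
Put $E_{r,r}=C_r$. For $r<s$, let $E_{r,s}$ be the quotient of $M_r\otimes_{C_{r+1}}\cdots\otimes_{C_{s-1}}M_{s-1}$ obtained by imposing $J_t$ on the factors $M_t$ and $M_{t+1}$, for each $r\le t\le s-2$. Identify $E_{r+6,s+6}$ with $E_{r,s}$. The \emph{ring of the system} is
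\[
\Lambda=\bigoplus_{0\le r<6}\ \bigoplus_{s\ge r}E_{r,s}.
\]
The product of an element of $E_{r,s}$ with an element of $E_{r',s'}$ is given by concatenation if $s\equiv r'$, and is zero otherwise.
\end{defn}

A system is specified by finitely much data: bases for the modules, matrices describing the right action on a left basis of $M_1$, and generators for the $J_r$. Each $M_r\otimes_{C_{r+1}}M_{r+1}$ is a free $C_r\otimes C_{r+2}$-module of finite rank. So from these data we can compute finite presentations of the bimodules $E_{r,r+1}=M_r$ and $E_{r,r+2}$.

\begin{defn}
An \emph{interval} is a pair of integers $(r,s)$ with $r<s$ and $r\not\equiv s$, considered up to translation by $6$. Its \emph{length} is $s-r$, and it is \emph{short} if its length is $1$ or $2$. A \emph{cut} of $(r,s)$ is an integer $l$ with $r<l<s$ and $l\not\equiv r,s$. The intervals $(r,s)$ and $(r',s')$ are \emph{independent} if $s\not\equiv r'$ and $s'\not\equiv r$.
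\end{defn}

Every interval is independent of itself. An interval of length $2$ has one cut, and a longer interval has at least two.

To derive infinitely many commutation relations from finitely many, we use an argument of Baumslag \cite{Baumslag}, found independently by Remeslennikov.

\begin{lemma}\label{lem:baumslag}
Let $x$ and $y$ be commuting automorphisms of a group, and let $a,b$ be elements with $a^y=aa^x$ and $b^y=bb^x$. If $a$ commutes with $b^{x^{-1}}$, $b$, and $b^x$, then $a$ commutes with $b^u$ for every $u\in\langle x,y\rangle$.
\end{lemma}

\begin{proof}
Suppose that $n\geq1$ and that $a$ commutes with $b^{x^j}$ for $|j|\le n$. Applying $y$ to $[a,b^{x^n}]=1$ shows that $aa^x$ commutes with $b^{x^n}b^{x^{n+1}}$. The element $a^x$ commutes with both factors, and $a$ commutes with the first. So $a$ commutes with $b^{x^{n+1}}$. Exchanging $a$ and $b$ gives the same for $b^{x^{-n-1}}$.

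By induction, the subgroups $\langle a^{x^j}:j\in\Z\rangle$ and $\langle b^{x^j}:j\in\Z\rangle$ commute. Each is mapped into itself by $y$. Let $u=x^jy^m$. If $m\ge0$, then $b^u$ lies in the second subgroup, and if $m<0$, then $a^{u^{-1}}$ lies in the first. In both cases $[a,b^u]=1$.
\end{proof}

\begin{theorem}\label{thm:group}
Given a system with ring $\Lambda$, we can effectively find a finite presentation of a group $G$ with the following properties.
\begin{enumerate}
\item There is a homomorphism $\theta\colon G\to\Lambda^\times$ whose image contains $1+m$ for every interval $(r,s)$ and every $m\in E_{r,s}$.
\item If $E_{r,s}=0$ whenever $s-r$ is sufficiently large, then $G$ is solvable.
\end{enumerate}
\end{theorem}

\begin{proof}
For $r\in\Z/6$, let $U_r$ be trivial if $C_r=\F$, and otherwise let it be the free abelian group on a copy of $x_1,y_1,\ldots,x_d,y_d$. We call the pairs $(x_i,y_i)$ the \emph{basic pairs} of $U_r$. There is a natural homomorphism $U_r\to C_r^\times$, and its image generates $C_r$ additively. The group $U=\prod_{r\in\Z/6}U_r$ thus maps to $\Lambda^\times$, and it acts by conjugation on $E_{r,s}$ according to the rule $m^u=u_rmu_s^{-1}$. Let $\Omega\subseteq U$ be the finite set of products $\prod x^{\epsilon(x)}$, where $x$ runs over the first entries of all basic pairs and $\epsilon(x)\in\{-1,0,1\}$.

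For each of the twelve short intervals $(r,s)$, fix a finite presentation of the $C_r\otimes C_s$-module $E_{r,s}$, with generating set $Y_{r,s}$. The generators of $G$ are those of $U$, together with the elements of all of the sets $Y_{r,s}$. In $G$ we write $a^u=uau^{-1}$. An element of $E_{r,s}$ is a sum of elements $a^u$ with $a\in Y_{r,s}$ and $u\in U$, so we can represent it by a word, writing the sum as a product. The relations are as follows.
\begin{itemize}
\item[(R1)] The generators of $U$ commute. For $a\in Y_{r,s}$, we have $a^5=1$, the generators of $U_t$ commute with $a$ when $t\not\equiv r,s$, and
\[
a^y=aa^x\ \text{ for basic pairs of $U_r$},\qquad
a^{y^{-1}}=aa^{x^{-1}}\ \text{ for basic pairs of $U_s$}.
\]
\item[(R2)] $[a,b^u]=1$ for $a\in Y_{r,s}$, $b\in Y_{r',s'}$, and $u\in\Omega$, whenever the short intervals $(r,s)$ and $(r',s')$ are independent.
\item[(R3)] The defining relations of the modules $E_{r,s}$, for short $(r,s)$.
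\item[(R4)] $[m,m']=mm'$, where the right side means a word representing $mm'\in E_{r,r+2}$, for the following finitely many pairs $(m,m')\in M_r\times M_{r+1}$. If $r$ is $0$ or $2$ modulo $3$, then $m\in Y_{r,r+1}$ and $m'$ runs over a right $C$-basis of $M_{r+1}$. If $r$ is $1$ modulo $3$, then $m$ runs over a left $C$-basis of $M_r$ and $m'\in Y_{r+1,r+2}$.
\end{itemize}

In $\Lambda$, elements belonging to independent intervals have product zero in both orders. If $l$ is a cut of $(r,s)$, then $[1+m,1+m']=1+mm'$ for $m\in E_{r,l}$ and $m'\in E_{l,s}$. It follows that the map $a\mapsto1+a$, together with the natural map on $U$, respects all of the relations. This defines $\theta$. The same two identities give (1), by induction on the length of the interval. We prove (2) through four claims.

\begin{claim}\label{cl:short}
For each short interval there is a $U$-equivariant homomorphism $\xi\colon E_{r,s}\to G$ extending the inclusion of $Y_{r,s}$. The images for independent intervals commute, and $[\xi(m),\xi(m')]=\xi(mm')$ for all $m\in M_r$ and $m'\in M_{r+1}$.
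\end{claim}

\begin{proof}
Let $a$ and $b$ be as in (R2), and let $P=\{u\in U:[a,b^u]=1\}$. Let $(x,y)$ be a basic pair of $U_t$, and suppose that $P$ contains $wx^{-1}$, $w$, and $wx$. We check that $P$ contains $w\langle x,y\rangle$. This is clear if $U_t$ centralizes $a$ or $b$. Otherwise, independence forces $t\equiv r\equiv r'$ or $t\equiv s\equiv s'$. Then Lemma \ref{lem:baumslag} applies to $a$ and $b^w$, with the pair $(x,y)$ in the first case and $(x^{-1},y^{-1})$ in the second. Starting from $\Omega\subseteq P$ and treating one basic pair at a time, we get $P=U$.

In particular, the $U$-conjugates of $Y_{r,s}$ generate an abelian group. By (R1) it is a $C_r\otimes C_s$-module, and by (R3) it is a quotient of $E_{r,s}$. This gives $\xi$ and the commutation statement.

Now consider the set of pairs $(m,m')$ satisfying the commutator formula. It is $U$-invariant. It is closed under addition in each variable separately, because $\xi(E_{r,r+2})$ centralizes $\xi(M_r)$ and $\xi(M_{r+1})$. Suppose that $r$ is $0$ or $2$ modulo $3$. The group $U_{r+2}$ fixes $M_r$ pointwise, so conjugating (R4) by $U_{r+2}$ and adding gives the formula for $m\in Y_{r,r+1}$ and all $m'$. Conjugating by $U$ and adding then gives it for all $m$ and $m'$. The remaining case is symmetric, using $U_r$ first.
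\end{proof}

We next extend these relations to all intervals. The induction is of the kind used to present Steinberg groups, as in \cite{KM}. Let $(r,s)$ be an interval and let $m_t\in M_t$ for $r\le t<s$. Define the \emph{path element} $\langle m_r,\ldots,m_{s-1}\rangle\in G$ to be $\xi(m_r)$ if $s=r+1$, and otherwise to be
\[
[\langle m_r,\ldots,m_{l-1}\rangle,\langle m_l,\ldots,m_{s-1}\rangle],
\]
where $l$ is a cut of $(r,s)$.

\begin{claim}\label{cl:paths}
A path element does not depend on the choice of cut. Path elements on independent intervals commute.
\end{claim}

\begin{proof}
Claim \ref{cl:short} gives both statements for short intervals. Let $n\geq3$, and assume both statements for intervals of length less than $n$.

Let $l<l'$ be cuts of an interval $(r,s)$ of length $n$. If $l\equiv l'$, then there is a cut between them which is congruent to neither, so we may assume that $l\not\equiv l'$. Let $f,g,h$ be the corresponding path elements on $(r,l)$, $(l,l')$, and $(l',s)$. Then $v=[f,g]$ and $w=[g,h]$ are the path elements on $(r,l')$ and $(l,s)$. By induction, $f$ commutes with $h$, and $w$ commutes with $v$ and $h$. Hence
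\[
fwf^{-1}=[vg,h]=vwv^{-1}[v,h]=w[v,h],
\]
and so $[f,w]=w[v,h]w^{-1}=[v,h]$. Thus the two cuts give the same element.

Now take path elements on independent intervals $(r,s)$ and $(r',s')$ of length at most $n$. We show that they commute by induction on the sum of the lengths. Suppose that one of the intervals has an interior point congruent to none of $r,s,r',s'$. Cutting there gives two shorter intervals, each independent of the other given interval, and we are done.

Suppose that there is no such point. Five consecutive integers are pairwise incongruent, so both lengths are at most $5$. The interior points of each interval are then incongruent to its own endpoints, so they are congruent to endpoints of the other interval. Thus both lengths are at most $3$. If both intervals are short, we use Claim \ref{cl:short}. Otherwise, by symmetry, they are $(r,r+3)$ and $(r+1,r+2)$. The path elements then have the form $[v,h]$ and $g$, where $v\in\xi(E_{r,r+2})$, $h\in\xi(M_{r+2})$, and $g\in\xi(M_{r+1})$. By Claim \ref{cl:short}, $g$ commutes with $v$, and $w=[g,h]$ commutes with $v$ and $h$. Therefore $g[v,h]g^{-1}=[v,wh]=[v,h]$.
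\end{proof}

Let $N_{r,s}$ be the subgroup generated by the path elements on $(r,s)$. By Claim \ref{cl:paths} it is abelian. If $l$ is a cut of $(r,s)$, then $N_{r,s}$ centralizes $N_{r,l}$ and $N_{l,s}$, so the commutator is a bi-additive map
\begin{equation}\label{eq:bracket}
N_{r,l}\times N_{l,s}\longrightarrow N_{r,s}.
\end{equation}

\begin{claim}\label{cl:quotient}
For every interval, $m_r\cdots m_{s-1}\mapsto\langle m_r,\ldots,m_{s-1}\rangle$ defines a surjective homomorphism $E_{r,s}\to N_{r,s}$.
\end{claim}

\begin{proof}
We use induction on the length, the short case being Claim \ref{cl:short}. By \eqref{eq:bracket}, path elements are additive in each entry, so they define a homomorphism on $M_r\otimes\cdots\otimes M_{s-1}$. We must check that, for each $t$, it respects the relations in the kernel of $M_t\otimes M_{t+1}\to E_{t,t+2}$. An interval which is not short has a cut $l\ne t+1$. The factors $M_t$ and $M_{t+1}$ lie on the same side of this cut, so the conclusion follows from \eqref{eq:bracket} and the induction hypothesis.
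\end{proof}

Let $N$ be the subgroup generated by the six groups $N_{r,r+1}$. It is normalized by $U$ and contains every $N_{r,s}$. So $N$ is normal in $G$, and $G/N$ is abelian. Let $N(n)$ be the normal closure in $N$ of the groups $N_{r,s}$ with $s-r\ge n$. Then $N(1)=N$.

\begin{claim}\label{cl:factors}
Each quotient $N(n)/N(n+1)$ is solvable.
\end{claim}

\begin{proof}
We work in $N/N(n+1)$. There are at most six intervals of length $n$, so it is enough to show that, for each such interval $(r,s)$, the group $Y=N_{r,s}$ lies in an abelian normal subgroup.

Consider one of the generating subgroups $N_{t,t+1}$. If neither $t\equiv s$ nor $t+1\equiv r$, then it commutes with $Y$ by independence. If exactly one of these congruences holds, then it commutes with $Y$ by \eqref{eq:bracket}, since the commutators lie in $N(n+1)$. So $Y$ is central unless $s\equiv r-1$.

Suppose that $s\equiv r-1$, and put $X=N_{r-1,r}=N_{s,s+1}$. Let $A$ be generated by the $X$-conjugates of $Y$. Choose a cut $l$ of $(r,s)$. Since $Y\le\langle N_{r,l},N_{l,s}\rangle$, formula \eqref{eq:bracket} gives
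\[
A\le\langle N_{r,l},\ N_{l,s},\ N_{r-1,l},\ N_{l,s+1}\rangle .
\]
The first two of these groups commute with $Y$ by independence. The last two commute with $Y$ by \eqref{eq:bracket}, since the commutators belong to intervals of length greater than $n$. So $Y$ is central in $A$. As $X$ normalizes $A$, the $X$-conjugates of $Y$ are also central in $A$, and $A$ is abelian.

It remains to see that $A$ is normal. Let $g\in N_{t,t+1}$ with $t\not\equiv s$, and let $f\in X$. We saw above that $g$ centralizes $Y$. We have $gfg^{-1}=wf$, where $w$ is trivial or lies in $N_{r-2,r}$ or $N_{s,s+2}$. The element $w$ commutes with $f$ by independence, and with $Y$ by \eqref{eq:bracket}. So $g$ centralizes $fYf^{-1}$. Thus every generator of $N$ normalizes $A$.
\end{proof}

Under the hypothesis of (2), Claim \ref{cl:quotient} gives $N(n)=1$ for some $n$. By Claim \ref{cl:factors} the group $N$ is solvable, and hence so is $G$.
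\end{proof}

\section{The recognition problem for solvable groups}

In this section we build a system in which $E_{0,3}$ carries out a computation. Since the variables of $C$ are invertible, their exponents are not suitable as counters. We obtain counters from the Frobenius map instead.

Let $\sigma_i$ be the endomorphism of $C$ which raises $x_i$ and $y_i$ to the fifth power and fixes the other variables. The ring $C$ is free over $\sigma_i(C)$ on $1,x_i,\ldots,x_i^4$, and hence also on the elements
\[
c_{i,j}=x_i^j/(x_iy_i),\qquad 0\le j\le4 .
\]
Define commuting injective linear maps $S_i\colon C\to C$ by $S_i(f)=c_{i,4}\sigma_i(f)$. For $\mathbf n\in\omega^d$, write $S^{\mathbf n}=S_1^{n_1}\cdots S_d^{n_d}$. The next lemma rests on the contracting property of the Cartier operators, familiar from Christol's theorem \cite{Christol}.

\begin{lemma}\label{lem:counters}
There is a non-zero subspace $B\subseteq C$ such that
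\[
C=\bigoplus_{\mathbf n\in\omega^d}S^{\mathbf n}(B)
\qquad\text{and, for each $i$,}\qquad
\sum_{j<4}c_{i,j}\sigma_i(C)=\bigoplus_{\mathbf n\,:\,n_i=0}S^{\mathbf n}(B).
\]
\end{lemma}

\begin{proof}
The general case follows from the case $d=1$ by taking tensor powers. So let $d=1$, and omit the index $i$. Put $B=\sum_{j<4}c_j\sigma(C)$, so that $C=B\oplus S(C)$. Let $\kappa$ be the linear map which vanishes on $B$ and satisfies $\kappa S=\mathrm{id}$. Explicitly, if $xyf=\sum_{j\le4}x^j\sigma(f_j)$, then $\kappa(f)=f_4$. For each $n$ we have
\[
C=B\oplus S(B)\oplus\cdots\oplus S^{n-1}(B)\oplus S^n(C),
\]
and the last component of $f$ is $S^n\kappa^n(f)$. It therefore suffices to show that each $f$ is killed by a power of $\kappa$.

If $f=g(xy)^{-m}$ with $g\in\F[x]$ and $m\geq1$, then
\[
xyf=g\,(xy)^{4(m-1)}\,\sigma\big((xy)^{-(m-1)}\big),
\]
so $\kappa(f)\in(xy)^{-(m-1)}\F[x]$. Thus some iterate of $\kappa$ takes $f$ into $\F[x]$. If $f$ is a non-zero polynomial, then $\kappa(f)$ is zero or is a polynomial of degree at most $(\deg f-2)/5$. So the iterates eventually vanish.
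\end{proof}

Next we describe what is to be computed. Let $I$ be the set of triples $(h,u,v)$ with $h\ge1$, $u\in\Z/h$, and $v\in\Z/(h+1)$. We call $h$ the \emph{height} of the triple. Adjoin an element $0$, and define the following maps on $I\cup\{0\}$, all of which fix $0$:
\begin{itemize}
\item $\alpha_0=\beta_0=\mathrm{id}$;
\item $\alpha_1(h,u,v)=(h,u+1,v)$ and $\beta_1(h,u,v)=(h,u,v+1)$;
\item $\alpha_2$ fixes the triples with $u=0$ and sends the others to $0$;
\item $\beta_2$ fixes the triples with $v=0$ and sends the others to $0$.
\end{itemize}
Each $\alpha_k$ commutes with each $\beta_l$. For a c.e.\ set $W$, let $I_W$ be the set of triples whose height is not in $W$. All five maps preserve $I_W\cup\{0\}$.

A \emph{counter machine} has $d$ counters and a finite set of states, one of which is the halting state. Every other state $q$ carries one instruction, of one of two forms:
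\begin{itemize}
\item increase counter $i$ and go to $q'$;
\item if counter $i$ is zero, go to $q'$, and otherwise decrease it and go to $q''$.
\end{itemize}
A \emph{configuration} is a pair $(q,\mathbf n)$ with $\mathbf n\in\omega^d$. As with the universally halting machines used in \cite{KMS}, we need to control the runs from all configurations, including those which never arise from an input.

\begin{lemma}\label{lem:machine}
From an index for a c.e.\ set $W$, we can effectively find a counter machine with a distinguished state $q_\varphi$ for each of the five maps $\varphi$ above, for which there is a function $\val$ from configurations to $I_W\cup\{0\}$ with these properties:
\begin{enumerate}
\item a configuration has value $0$ if and only if its run halts;
\item two non-halting configurations have the same value if and only if their runs meet;
\item each element of $I_W$ is the value of some configuration $(q_{\mathrm{id}},\mathbf n)$;
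\item $\val(q_\varphi,\mathbf n)=\varphi(\val(q_{\mathrm{id}},\mathbf n))$ for all $\varphi$ and $\mathbf n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $I\cup\{0\}$ with $\omega$ in a primitive recursive way, sending $0$ to $0$. Let $g(\tau,t)$ be $0$ if $\tau=0$ or if the height of $\tau$ enters $W$ within $t$ steps, and let $g(\tau,t)=\tau$ otherwise.

Every primitive recursive function is computed by a loop program \cite{MR}. Such a program can be built, by concatenation and nesting, from increments and loops of the form ``while counter $z$ is non-zero, decrease $z$ and run a body which does not touch $z$.'' By induction on its structure, it reaches its end when started at any instruction with any counter values. We let each of our programs clear its auxiliary counters at the beginning and at the end.

The first two counters of the machine hold a pair $(\tau,t)$. From $q_{\mathrm{id}}$, the machine halts if $\tau=0$. Otherwise it runs a program replacing $(\tau,t)$ by $(g(\tau,t),t+1)$ and returns to $q_{\mathrm{id}}$. From $q_\varphi$ with $\varphi\ne\mathrm{id}$, it runs a program replacing $(\tau,t)$ by $(\varphi(\tau),t)$ and goes to $q_{\mathrm{id}}$.

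Every run either halts or reaches $q_{\mathrm{id}}$. A run which reaches $q_{\mathrm{id}}$ with first counter $\tau$ halts if $\tau\notin I_W$. If $\tau\in I_W$, then $\tau$ is the same at all later visits to $q_{\mathrm{id}}$, and the run passes through $(q_{\mathrm{id}},(\tau,t,0,\ldots,0))$ for all large $t$. Give the starting configuration the value $0$ if its run halts, and this value $\tau$ otherwise. The four properties follow.
\end{proof}

With $B$ as in Lemma \ref{lem:counters}, let $T_W=\F[I_W]\otimes B$, where $\F[I_W]$ is the vector space with basis $I_W$. We identify the extra element $0$ with the zero vector. The maps $\alpha_k$ and $\beta_l$ then act linearly on $T_W$ through the first factor.

\begin{lemma}\label{lem:system}
From an index for a c.e.\ set $W$, we can effectively find all of the data of a system except for $J_2$, with a right basis $a_0,a_1,a_2$ of $M_0$ and a left basis $b_0,b_1,b_2$ of $M_2$, such that the following holds. There is a linear surjection $m\mapsto\overline m$ from $M_1$ to $T_W$ for which
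\[
a_k\,m\,b_l\longmapsto\alpha_k\beta_l(\overline m)
\]
is an isomorphism $E_{0,3}\to T_W$.
\end{lemma}

\begin{proof}
Take the machine from Lemma \ref{lem:machine}, and let $d$ be its number of counters. Let $M_1$ be the free left $C$-module on symbols $e_q$ and $e_{q,i}$, where $q$ is a state and $1\le i\le d$. Define the right action by
\[
e_qf=fe_q,\qquad e_{q,i}f=\sigma_i(f)e_{q,i}.
\]
Then $M_1$ is also free on the right, on the elements $e_q$ and $c_{i,j}e_{q,i}$. Let $L$ be the left submodule generated by the elements $e_{q,i}-e_q$. Let $R$ be the right submodule generated by the following elements, as $q$ runs over the states:
\begin{itemize}
\item $e_q$, if $q$ is the halting state;
\item $e_q-c_{i,4}e_{q',i}$, if the instruction at $q$ increases counter $i$;
\item $c_{i,j}(e_{q,i}-e_{q',i})$ for $j<4$, and $c_{i,4}e_{q,i}-e_{q''}$, if the instruction at $q$ tests counter $i$.
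\end{itemize}
We have $M_1/L=\bigoplus_qCe_q$. In the respective cases, the image of $R$ in this space is spanned by the elements
\[
fe_q;\qquad fe_q-S_i(f)e_{q'};\qquad c_{i,j}\sigma_i(f)(e_q-e_{q'})\ \text{ and }\ S_i(f)e_q-fe_{q''},
\]
where $f\in C$ and $j<4$.

By Lemma \ref{lem:counters}, the map $(q,\mathbf n)\otimes b\mapsto S^{\mathbf n}(b)e_q$ identifies $M_1/L$ with a direct sum of copies of $B$, one for each configuration. The displayed relations say exactly that the copy at each halting-state configuration is zero, and that the copy at every other configuration is identified with the copy at its successor. By parts (1)--(3) of Lemma \ref{lem:machine}, the map $(q,\mathbf n)\otimes b\mapsto\val(q,\mathbf n)\otimes b$ induces an isomorphism $M_1/(L+R)\cong T_W$. This defines $\overline m$. Write $e_\varphi$ for $e_{q_\varphi}$. By parts (3) and (4), the map $f\mapsto\overline{fe_{\mathrm{id}}}$ is onto $T_W$, and
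\begin{equation}\label{eq:phi}
\overline{fe_\varphi}=\varphi\big(\overline{fe_{\mathrm{id}}}\big)\qquad\text{for all $f\in C$.}
\end{equation}

Let $M_0$ and $M_2$ be free on the required bases. Let $J_0$ be the right submodule generated by the sets $a_kR$ and the elements $a_ke_{\mathrm{id}}-a_0e_{\alpha_k}$. Let $J_1$ be the left submodule generated by the sets $Lb_l$ and the elements $e_{\mathrm{id}}b_l-e_{\beta_l}b_0$. Both are finitely generated.

We have $M_0\otimes_CM_1\otimes_CM_2=\bigoplus_{k,l}a_kM_1b_l$. The relations coming from $R$ and $L$ reduce this to $\bigoplus_{k,l}a_kT_Wb_l$. By \eqref{eq:phi}, the remaining relations are
\[
a_k\,t\,b_l=a_0\,\alpha_k(t)\,b_l\quad\text{and}\quad a_k\,t\,b_l=a_k\,\beta_l(t)\,b_0\qquad(t\in T_W).
\]
Since $\alpha_k$ and $\beta_l$ commute, the map $a_ktb_l\mapsto\alpha_k\beta_l(t)$ respects these relations. Its inverse on the quotient is $t\mapsto a_0tb_0$.
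\end{proof}

We now choose $J_2$ so that a product of triples can be non-zero only if their heights are consecutive.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Given $e$, let $W=\{h\geq1:\lfloor\log_2h\rfloor\in W_e\}$. Take the data from Lemma \ref{lem:system}, and let $J_2\subseteq M_2\otimes M_0$ be the sub-bimodule generated by
\begin{equation}\label{eq:J2}
b_1\otimes a_1-b_0\otimes a_0\qquad\text{and}\qquad b_2\otimes a_0-b_0\otimes a_2 .
\end{equation}
Let $G_e$ be the group which Theorem \ref{thm:group} attaches to this system. Every step is uniform in $e$.

By Lemma \ref{lem:system}, the space $E_{0,3n}$ is the quotient of $T_W^{\otimes n}$ obtained by imposing
\begin{equation}\label{eq:match}
\beta_1(t)\otimes\alpha_1(t')=t\otimes t',\qquad\beta_2(t)\otimes t'=t\otimes\alpha_2(t')
\end{equation}
on each pair of adjacent factors. Consider $t=(h,u,v)\otimes b$ and $t'=(h',u',v')\otimes b'$ with $h'\ne h+1$. The residues $v$ and $u'$ have different moduli, so there is a $k\geq0$ for which exactly one of $v+k$ and $u'+k$ is zero. Applying the first relation in \eqref{eq:match} $k$ times, and then the second, gives
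\begin{equation}\label{eq:zero}
t\otimes t'=0\qquad\text{whenever $h'\ne h+1$.}
\end{equation}

Suppose that $W_e$ is cofinite. Then only finitely many heights occur in $I_W$, so \eqref{eq:zero} gives $E_{0,3n}=0$ for some $n$. By periodicity, $E_{r,s}=0$ whenever $s-r\ge3n+2$. So $G_e$ is solvable by Theorem \ref{thm:group}(2).

Suppose instead that $W_e$ is not cofinite, and fix $n\geq1$. There is an $h$ such that none of $h+1,\ldots,h+n$ lies in $W$. Choose $b\in B$ and a linear functional $\epsilon$ on $B$ with $\epsilon(b)=1$. For $1\le k\le n$, let $t_k\in E_{3k-3,3k}\subseteq\Lambda$ be the element corresponding to $(h+k,0,0)\otimes b$. By \eqref{eq:zero} and the definition of $\Lambda$, we have $t_kt_l=0$ unless $l=k+1$.

On the other hand, $t_1\cdots t_n\ne0$. To see this, define a linear functional on $T_W^{\otimes n}$ by sending $\bigotimes_k\big((h_k,u_k,v_k)\otimes b^{(k)}\big)$ to $\prod_k\epsilon(b^{(k)})$ if $h_{k+1}=h_k+1$ and $u_{k+1}=v_k$ for all $k<n$, and to $0$ otherwise. This functional respects \eqref{eq:match} and takes the value $1$ on $t_1\otimes\cdots\otimes t_n$.

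Sending the $(k,l+1)$ matrix unit to $t_k\cdots t_l$ therefore defines a homomorphism from the algebra of strictly upper triangular $(n+1)\times(n+1)$ matrices to $\Lambda$. It induces a homomorphism from the unitriangular group $\UT_{n+1}(\F)$ to $\Lambda^\times$. This is injective on the center, which has order $5$, because $t_1\cdots t_n\neq0$. Every non-trivial normal subgroup of a nilpotent group meets the center, so the homomorphism is injective. Its image is generated by the elements $1+t_k$, which lie in $\theta(G_e)$ by Theorem \ref{thm:group}(1).

Thus the quotient $\theta(G_e)$ of $G_e$ contains $\UT_{n+1}(\F)$ for every $n$, and hence contains every finite $5$-group. Free groups are residually finite $5$-groups, so no law holds in $G_e$.
\end{proof}

Theorem \ref{thm:A} is part of the following corollary.

\begin{corollary}\label{cor:sigma3}
Let $P$ be a property of finitely presented groups which holds for all of the solvable ones and fails for all of those which satisfy no law. Then the recognition problem for $P$ is $\Sigma^0_3$-hard. In particular, each of the following is $\Sigma^0_3$-complete:
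\begin{itemize}
\item being solvable;
\item being virtually solvable;
\item satisfying a law.
\end{itemize}
\end{corollary}

\begin{proof}
The set $\{e:W_e\text{ is cofinite}\}$ is $\Sigma^0_3$-complete \cite[Chapter IV]{Soare}, and Theorem \ref{thm:B} reduces it to the recognition problem for $P$. This applies to the three listed properties, since virtually solvable groups satisfy laws.

For the upper bounds, triviality of a word in a finitely presented group is $\Sigma^0_1$. So it is $\Pi^0_2$ to say that a given law holds in the group, or in the kernel of a given homomorphism to a finite group. Each listed property is obtained from such a statement by adding an existential quantifier.
\end{proof}

\begin{corollary}
Let $\delta(n)$ be the largest derived length of a solvable group having a presentation with at most $n$ generators and total relator length at most $n$. Then $\delta$ is not bounded above by any function computable from $0''$.
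\end{corollary}

\begin{proof}
Having derived length at most a given number is uniformly $\Pi^0_2$, and so is decidable from $0''$. Such a bound would therefore make solvability decidable from $0''$, contrary to Corollary \ref{cor:sigma3}.
\end{proof}

Our counters depend on working in positive characteristic, and so our groups have torsion.

\begin{question}
Can the groups $G_e$ in Theorem \ref{thm:B} be chosen to be torsion-free?
\end{question}

\section{The recognition problem for amenable groups}

In this section we omit the relations \eqref{eq:J2}. A single surviving height is then enough to produce a free subgroup.

\begin{theorem}\label{thm:pi2}
There is an algorithm which, given $e$, outputs a finite presentation of a group $H_e$ which is solvable if $W_e=\omega$, and has a non-abelian free subgroup otherwise.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:system} to $W=\{h+1:h\in W_e\}$, put $J_2=0$, and let $H_e$ be given by Theorem \ref{thm:group}. Now $E_{0,3n}=T_W^{\otimes n}$. If $W_e=\omega$, then $T_W=0$. So $E_{r,s}=0$ for $s-r\geq5$, and $H_e$ is solvable.

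Otherwise, choose a non-zero element of $T_W$, and let $t\in E_{0,3}$ and $t'\in E_{3,6}$ be its two copies in $\Lambda$. Then $t^2=(t')^2=0$, while every alternating product of $t$ and $t'$ is non-zero. Grade $\Lambda$ by giving $E_{r,s}$ degree $s-r$. Consider an alternating product of $n\geq1$ non-trivial powers of $1+t$ and $1+t'$. Its component of degree $3n$ is a non-zero multiple of an alternating product of $t$ and $t'$, so the product is not $1$. Thus $1+t$ and $1+t'$ generate a copy of $\Z/5*\Z/5$ in $\theta(H_e)$. This has a non-abelian free subgroup, which lifts to $H_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The set $\{e:W_e=\omega\}$ is $\Pi^0_2$-complete \cite[Chapter IV]{Soare}. Solvable groups are amenable, and amenable groups have no non-abelian free subgroups. So Theorem \ref{thm:pi2} shows that both sets are $\Pi^0_2$-hard.

A group has no non-abelian free subgroup if and only if every pair of words satisfies some non-trivial relation in it. This is a $\Pi^0_2$ condition.

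For amenability we use Reiter's criterion, as in \cite{Cavaleri}. A group $G=\langle X\mid R\rangle$ is amenable if and only if, for each $n\geq1$, there is a finitely supported rational probability measure on the free group on $X$ whose image $\mu$ on $G$ satisfies $\|x\mu-\mu\|_1<1/n$ for all $x\in X$. Identifying points can only decrease the $\ell^1$-norm of a signed measure. So these inequalities hold exactly when they are witnessed by finitely many equalities in $G$, which is a $\Sigma^0_1$ condition. Hence amenability is $\Pi^0_2$.
\end{proof}

\end{document}
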